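\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\II}{\mathbb I}
\newcommand{\KK}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Aop}{\mathbb A}
\newcommand{\Rop}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\OO}{O}
\newcommand{\Om}[2]{\Omega(#1):#2}

\begin{document}

\title[Finite size effects from rank one identities]{Finite size effects for spacing distributions in the circular ensembles: a proof by rank one identities}
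\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bornemann, Forrester and Mays determined the $1/N^2$ correction to the spacing distributions of the COE, CUE and CSE, with or without thinning, in terms of Fredholm determinants and in terms of Painlev\'e transcendents. We give a short proof of both forms of their result, starting from the eigenvalue density. It rests on the fact that a determinant is affine along a perturbation of rank one. Applied to a matrix of trigonometric integrals, this gives the finite $N$ gap probabilities for both parities of $N$ together. Applied to the even and odd parts of the sine kernel, it shows that the correction is a second derivative of the limit. No use is made of inter-relations between ensembles, of Painlev\'e VI theory, or of computer algebra.
\end{abstract}

\maketitle

\section{Introduction}

The circular orthogonal, unitary and symplectic ensembles (COE, CUE and CSE) were introduced by Dyson \cite{Dy62} as models of complex quantum spectra. Their eigen-angles have a probability density proportional to
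\begin{equation}\label{pdf}
\prod_{1\le a<b\le N}|e^{i\theta_b}-e^{i\theta_a}|^\beta,\qquad -\pi<\theta_a<\pi,
\end{equation}
with $\beta=1,2,4$ respectively. Once the angles are scaled to unit mean spacing, the spacing distributions converge as $N\to\infty$. The first correction to the limit is also of practical interest, since for $\beta=2$ it accounts for the deviations seen in Odlyzko's data for the Riemann zeros \cite{BBLM06,FM15}.

The limit and its correction are governed by the first two terms of
\begin{equation}\label{KN}
K^N(x,y)=\frac{\sin\pi(x-y)}{N\sin(\pi(x-y)/N)}=K(x,y)+\frac{L(x,y)}{N^2}+\OO\Big(\frac1{N^4}\Big),
\end{equation}
namely
\[
K(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)},\qquad L(x,y)=\frac{\pi(x-y)}6\sin\pi(x-y).
\]
The limiting distributions are classically given by Fredholm determinants formed from $K$ \cite{Ga61,MD63}, and by Painlev\'e transcendents \cite{JMMS80,TW94}. Extending the CUE results of \cite{FM15}, Bornemann, Forrester and Mays \cite{BFM17} gave both descriptions of the $1/N^2$ term for all three ensembles. They also allowed for thinning, in which each eigenvalue is kept independently with probability $\xi$. The first description involves
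\begin{equation}\label{Omega}
\Om{\KK}{\LL}=-\det(\II-\KK)\tr\big((\II-\KK)^{-1}\LL\big),
\end{equation}
and the second involves linear differential equations whose coefficients depend on the limiting transcendents. Together they form the main result of \cite{BFM17}, which is stated in full in Theorems~\ref{T1} and~\ref{T2} below.

The derivation in \cite{BFM17} draws on a good deal of theory. The COE is reduced to the orthogonal groups by the decimation identities of \cite{Fo06,BF16}, with the two parities of $N$ taken separately, and the CSE is reduced to the COE by the theorem of Mehta and Dyson \cite{MD63}. The orthogonal groups are then mapped to Jacobi ensembles, whose gap probabilities are Painlev\'e VI $\tau$-functions \cite{HS99}, and a large $N$ ansatz is inserted in the Painlev\'e VI equation.

Forrester and Shen \cite{FS25} later found that the correction to the gap probability generating function is obtained by applying $-(s^2/6\beta)\,d^2/ds^2$ to the limit. They deduced this from the Painlev\'e description, with the help of computer algebra. Relations of this kind had been studied at the soft edge by Bornemann \cite{Bo24}, using correction kernels of finite rank. An operator calculus for such expansions in unitary ensembles, the CUE among them, is developed in \cite{TWC26}; see also the account in \cite[\S2.4]{FS26}.

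Here we reverse the order of the argument, and prove the derivative relation first. Scaled to a fixed interval, the sine kernel becomes $\sin t(x-y)/\pi(x-y)$, and the correction kernel is $-t^2/6$ times its second $t$-derivative. The \emph{first} $t$-derivative of its even part, and of its odd part, has rank one. The second derivative of the corresponding determinant therefore has no quadratic term, and so is proportional to the finite size correction. The Painlev\'e description then becomes a statement about the limiting determinants alone. The reduction of the COE and CSE to these even and odd parts also comes down to a perturbation of rank one. Thus what is offered as new is the proof; the formulae are those of \cite{BFM17} and \cite{FS25}.

\subsection{Outline of the paper}
Section~\ref{S2} contains the expansion of the even and odd determinants. In Section~\ref{S3} we compute the finite $N$ generating functions from \eqref{pdf}, and read off the integral operator form of the result. The Painlev\'e form is derived in Section~\ref{S4}. Apart from elementary Fredholm theory, we quote only the integration formulae of Andr\'eief and de Bruijn and the general relation between spacings and gaps, all stated in Section~\ref{S3.1}. The numerical work of \cite{BFM17} is not revisited.

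\section{Expansions of determinants}\label{S2}

Write $\KK_s$ and $\LL_s$ for the integral operators on $(0,s)$ with kernels $K$ and $L$. Write $\KK_s^\pm$, $\LL_s^\pm$, $\KK_s^{n,\pm}$ for those with kernels $K(x,y)\pm K(x,-y)$, $L(x,y)\pm L(x,-y)$, $K^n(x,y)\pm K^n(x,-y)$. Set
\begin{gather*}
D^n_\pm(s;z)=\det(\II-z\KK_s^{n,\pm}),\qquad D_\pm(s;z)=\det(\II-z\KK_s^\pm),\\
F_\pm(s;z)=z\,\Om{z\KK_s^\pm}{\LL_s^\pm}.
\end{gather*}
At the isolated values of $z$ where the inverse in \eqref{Omega} does not exist, the expression is defined by continuity.

\begin{lemma}\label{L1}
The determinant $D_\pm^n(s;z)$ is an analytic function of $s$, $z$ and $h=n^{-2}$ in the region $4|s|^2|h|<1$. Its expansion in $h$ begins
\begin{equation}\label{exp}
D_\pm^n=D_\pm+\frac{F_\pm}{n^2}+\OO\Big(\frac1{n^4}\Big),
\end{equation}
and moreover
\begin{equation}\label{key}
F_\pm=-\frac{s^2}6\,\frac{d^2}{ds^2}D_\pm .
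\end{equation}
\end{lemma}

\begin{proof}
Put $t=\pi s$ and scale $(0,s)$ to $(0,1)$. The kernel of $\KK_s^{n,\pm}$ becomes $\kappa(x-y)\pm\kappa(x+y)$, where
\begin{equation}\label{kappa}
\kappa(u)=\frac{\sin tu}{\pi u}\cdot\frac{tu/n}{\sin(tu/n)}
=\Big(1-\frac{ht^2}6\,\partial_t^2\Big)\frac{\sin tu}{\pi u}+\OO(h^2).
\end{equation}
For $|u|\le2$ this is analytic in $(t,h)$ throughout the stated region. By Hadamard's inequality the Fredholm series
\begin{equation}\label{series}
1+\sum_{l\ge1}\frac{(-z)^l}{l!}\int_{(0,1)^l}\det\big[\kappa(x_a-x_b)\pm\kappa(x_a+x_b)\big]_{a,b=1}^l\,dx
\end{equation}
converges locally uniformly. So it is analytic too, and can be differentiated term by term. The coefficient of $h$ depends only on the first two terms of \eqref{KN}. It therefore equals the derivative of $\det(\II-z\KK_s^\pm-hz\LL_s^\pm)$ at $h=0$, which is $F_\pm$ by Jacobi's formula.

Now let $k_\pm(x,y)$ be the scaled kernel at $h=0$. Then
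\begin{equation}\label{rank}
\partial_tk_+=\frac2\pi\cos tx\cos ty,\qquad \partial_tk_-=\frac2\pi\sin tx\sin ty .
\end{equation}
Differentiate $\det[k_\pm(x_a,x_b)]$ twice in $t$, column by column. A term in which two different columns are differentiated vanishes, since by \eqref{rank} these columns are proportional. What remains is the sum of the terms in which a single column is differentiated twice. By \eqref{kappa}, this sum multiplied by $-t^2/6$ is the coefficient of $h$ in the determinant in \eqref{series}. This proves \eqref{key}.
\end{proof}

\section{Spacing distributions for the COE, CUE and CSE}\label{S3}

\subsection{Preliminaries}\label{S3.1}
Scale the angles to unit mean spacing. Let $E_\beta^N(s;z)$ be the average of $(1-z)^k$, where $k$ is the number of eigenvalues in an interval of length $s<N$. By rotation invariance, this is the average over \eqref{pdf}
\begin{equation}\label{avg}
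E_\beta^N(s;z)=\Big\langle\prod_{a=1}^N\omega_z(\theta_a)\Big\rangle,\qquad
\omega_z=1-z\chi,\qquad \theta=\frac{\pi s}N,
\end{equation}
where $\chi$ is the indicator function of $(-\theta,\theta)$.

Thinning with parameter $0<\xi\le1$ replaces $z$ by $\xi z$, and changes the density from $1$ to $\xi$. Let $p^N_{\beta,\xi}(k;s)$ be the probability density for the distance between two eigenvalues of the thinned ensemble which have exactly $k$ others between them. The general relation between spacings and gaps in a translation invariant point process \cite[\S8.1]{Fo10} reads
\begin{equation}\label{pE}
\mathcal P^N_{\beta,\xi}(s;z):=\sum_{k\ge0}(1-z)^kp^N_{\beta,\xi}(k;s)=\frac1{\xi z^2}\frac{d^2}{ds^2}E_\beta^N(s;\xi z).
\end{equation}

We evaluate \eqref{avg} by the formulae of Andr\'eief and de Bruijn \cite{dB55,TW98}. With the integrals on the left taken over $-\pi<\theta_1<\dots<\theta_N<\pi$ and those on the right over $(-\pi,\pi)$, these state that for bounded measurable functions
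\begin{align}
\int\det[f_a(\theta_b)]\det[g_a(\theta_b)]&=\det\Big[\int f_ag_b\Big],\label{I2}\\
\int\det[f_a(\theta_b)\ \ g_a(\theta_b)]_{a\le2N,\,b\le N}&=\Pf\Big[\int(f_ag_b-f_bg_a)\Big],\label{I4}\\
\int\det[f_a(\theta_b)]&=\Pf\Big[\iint\sgn(y-x)f_a(x)f_b(y)\,dx\,dy\Big].\label{I1}
\end{align}
For $N$ odd, the antisymmetric matrix in \eqref{I1} is bordered by the column $[\int f_a]$ and the corresponding row.

\subsection{Generating functions}
Put $n=N$ for $\beta=1,2$ and $n=2N$ for $\beta=4$. Let $J$ be the set of non-negative numbers among $\frac{n-1}2,\frac{n-3}2,\dots,-\frac{n-1}2$. Let $\psi_1,\dots,\psi_n$ be the functions $\cos jx$ $(j\in J)$ and $\sin jx$ $(j\in J,\ j>0)$. We write $\propto$ for equality up to a non-zero factor independent of $z$. Such factors are fixed by setting $z=0$.

The Vandermonde formula gives
\[
\det[\psi_a(\theta_b)]_{a,b=1}^n\propto\prod_{a<b}2\sin\frac{\theta_b-\theta_a}2 .
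\]
So on ordered angles \eqref{pdf} is proportional to this determinant for $\beta=1$, to its square for $\beta=2$, and to its confluent form $\det[\psi_a(\theta_b)\ \ \psi_a'(\theta_b)]$ for $\beta=4$.

The cosines are mutually orthogonal on $(0,\pi)$, and so are the sines. The projections onto their spans have the kernels
\[
\frac1{2\pi}\bigg(\frac{\sin n(x-y)/2}{\sin(x-y)/2}\pm\frac{\sin n(x+y)/2}{\sin(x+y)/2}\bigg).
\]
Hence, by the identity $\det(\II-AB)=\det(\II-BA)$,
\begin{equation}\label{gram}
\begin{aligned}
\det\Big[\int_0^\pi\omega_z\cos jx\cos kx\,dx\Big]_{j,k\in J}&\propto D_+^n,\\
\det\Big[\int_0^\pi\omega_z\sin jx\sin kx\,dx\Big]_{j,k\in J\setminus\{0\}}&\propto D_-^n,
\end{aligned}
\end{equation}
with $D_\pm^n$ evaluated at $(n\theta/2\pi;z)$.

These two determinants lie on a line of rank one perturbations. With $S_j(x)=\int_0^x\cos jy\,dy$, define
\[
M_\lambda(z)=\Big[\int_0^\pi\omega_z\cos jx\cos kx\,dx+\lambda z\,S_j(\theta)\cos k\theta\Big]_{j,k\in J}.
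\]
An integration by parts gives
\[
M_1(z)_{jk}=S_j(\pi)\cos k\pi+k\int_0^\pi\omega_z\,S_j(x)\sin kx\,dx .
\]
The members of $J$ are all integers or all half-integers, so the first term vanishes for $j>0$. Thus
\begin{equation}\label{M1}
M_1(z)_{jk}=\frac kj\int_0^\pi\omega_z\sin jx\sin kx\,dx\qquad(j,k>0).
\end{equation}
If $0\in J$, the column $k=0$ has the entries $\pi\delta_{j,0}$. In either case $\det M_1(z)\propto D_-^n$. Now $\det M_\lambda(z)$ is affine in $\lambda$, and $M_\lambda(0)$ is an invertible diagonal matrix independent of $\lambda$. Therefore
\begin{equation}\label{pencil}
\frac{\det M_\lambda(z)}{\det M_0(0)}=(1-\lambda)D_+^n+\lambda D_-^n .
\end{equation}
The COE and the CSE correspond to two particular values of $\lambda$.

\begin{prop}\label{P1}
With $\bar z=2z-z^2$, we have for every $N\ge1$ and $0<s<N$
\begin{align*}
E_2^N(s;z)&=D_+^N(s/2;z)\,D_-^N(s/2;z),\\
E_4^N(s;z)&=\tfrac12\big(D_+^{2N}(s;z)+D_-^{2N}(s;z)\big),\\
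E_1^N(s;z)&=\frac{D_+^N(s/2;\bar z)+(1-z)D_-^N(s/2;\bar z)}{2-z}.
\end{align*}
\end{prop}

\begin{proof}
Take $f_a=\omega_z\psi_a$ in \eqref{I2}--\eqref{I1}, and note that $\omega_z$ is even.

For $\beta=2$ take $g_a=\psi_a$. The entries in \eqref{I2} which pair a cosine with a sine vanish, leaving the product of the determinants \eqref{gram}.

For $\beta=4$ take $g_a=\psi_a'$. The entries in \eqref{I4} which pair functions of equal parity vanish, so up to sign the Pfaffian is the determinant of the cosine--sine block. By \eqref{M1} its $(j,k)$ entry is
\[
2\int_0^\pi\omega_z\,(k\cos jx\cos kx+j\sin jx\sin kx)\,dx=2k\,(M_0+M_1)_{kj}=4k\,(M_{1/2})_{kj}.
\]
So \eqref{pencil} applies with $\lambda=1/2$.

For $\beta=1$ the entries in \eqref{I1} which pair functions of equal parity again vanish, as do the border entries of the sines. We are left with a determinant whose rows are indexed by $j\in J$. Its column $k>0$ has the entries
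\[
4\int_0^\pi\omega_z(x)\cos jx\int_x^\pi\omega_z(y)\sin ky\,dy\,dx
=\frac4k\int_0^\pi\omega_z(x)\cos jx\,\big(\gamma_k(x)-\cos k\pi\big)\,dx,
\]
where
\[
\gamma_k(x)=\omega_z(x)\cos kx+z\chi(x)\cos k\theta .
\]
For $N$ even, $\cos k\pi=0$. For $N$ odd, since $\gamma_0=1$, the border supplies the missing column $k=0$, and this column can be used to remove the terms $\cos k\pi$. For both parities, then,
\[
E_1^N(s;z)\propto\det\Big[\int_0^\pi\omega_z(x)\cos jx\;\gamma_k(x)\,dx\Big]_{j,k\in J}.
\]
Since $\omega_z^2=\omega_{\bar z}$ and $\omega_z\chi=(1-z)\chi$, this matrix is $M_\lambda(\bar z)$ with $\lambda\bar z=z(1-z)$. So \eqref{pencil} applies with $\lambda=(1-z)/(2-z)$.
\end{proof}

\begin{remark}
The formulae for $\beta=1,4$ are \cite[Cor.~5.2 and Prop.~5.3]{BFM17}. Splitting by parity goes back to Gaudin \cite{Ga61}. The idea of reaching $\beta=1,4$ through a finite rank perturbation of a scalar determinant is found in the work of Tracy and Widom \cite{TW96,TW98}.
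\end{remark}

\subsection{Expansion of spacing distributions}
It remains to substitute Lemma~\ref{L1} in Proposition~\ref{P1}.

\begin{theorem}\label{T1}
With $\bar z=2z-z^2$, define
\begin{align*}
E_2(s;z)&=\det(\II-z\KK_s),& F_2(s;z)&=z\,\Om{z\KK_s}{\LL_s},\\
E_4(s;z)&=\frac{D_+(s;z)+D_-(s;z)}2,& F_4(s;z)&=\frac{F_+(s;z)+F_-(s;z)}8,
\end{align*}
and
\begin{align*}
E_1(s;z)&=\frac{D_+(s/2;\bar z)+(1-z)D_-(s/2;\bar z)}{2-z},\\
F_1(s;z)&=\frac{F_+(s/2;\bar z)+(1-z)F_-(s/2;\bar z)}{2-z}.
\end{align*}
For $\beta=1,2,4$ and $0<\xi\le1$ we have, as $N\to\infty$,
\begin{equation}\label{main}
\mathcal P^N_{\beta,\xi}(s;z)=\frac1{\xi z^2}\frac{d^2}{ds^2}\Big(E_\beta(s;\xi z)+\frac1{N^2}F_\beta(s;\xi z)\Big)+\OO\Big(\frac1{N^4}\Big).
\end{equation}
This holds uniformly for bounded $s>0$ and bounded $z\in\mathbb C$, and may be differentiated any number of times in $s$ and $z$. In particular, the coefficient of $(1-z)^k$ gives the expansion of $p^N_{\beta,\xi}(k;s)$ for each $k\ge0$.
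\end{theorem}

\begin{proof}
By Proposition~\ref{P1} and Lemma~\ref{L1}, $E_\beta^N(s;z)$ extends to an analytic function of $s$, $z$ and $N^{-2}$ for $|s|<|N|$. For $\beta=1$ there is no pole at $z=2$, as the numerator vanishes there. For $\beta=1,4$ the first two coefficients in $N^{-2}$ are $E_\beta$ and $F_\beta$, by \eqref{exp}.

For $\beta=2$, translate $(0,s)$ to $(-s/2,s/2)$. On the even and odd subspaces, $\KK_s$ and $\LL_s$ act as $\KK^\pm_{s/2}$ and $\LL^\pm_{s/2}$. Hence
\begin{equation}\label{split}
E_2=D_+D_-,\qquad F_2=F_+D_-+D_+F_-,
\end{equation}
with the RHS evaluated at $(s/2;z)$, and these are again the first two coefficients.

In each case $E_\beta^N=1-zs+\OO(z^2)$, so the RHS of \eqref{pE} is analytic in the same region. Cauchy's estimates now bound the remainder in \eqref{main} and all its derivatives.
\end{proof}

\begin{remark}
Theorem~\ref{T1} contains \cite[Props.~3.1, 3.2, 5.4 and 5.6]{BFM17}. The proof also shows that the full series in $1/N^2$ converges whenever $N>s$.

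The two further CUE statistics of \cite[Props.~3.3 and 3.4]{BFM17} need no new argument. The distance from a random origin has density $-\frac d{ds}E_2^N(2s;\xi)$. The nearest neighbour density is given in the same way by the determinant of the kernel $K^N(x,y)-K^N(x,0)K^N(0,y)$ on $(-s,s)$, to which the proof of \eqref{exp} applies.
\end{remark}

\section{Painlev\'e transcendent characterisation}\label{S4}

\subsection{Differential identities}
By \eqref{key}, the parameter $N$ has no further role. Fix $z\ne0$, regard $D_\pm$ as functions of $t=\pi s$, and put
\[
\phi_\pm=-t\,\frac{D_\pm'}{D_\pm},\qquad \Sigma=\phi_++\phi_-,\qquad \Delta=\phi_+-\phi_- .
\]
These functions are meromorphic in $t$ and vanish at $t=0$, so identities between them need only be proved for small $t>0$. The following ones are classical. The third is due to Gaudin \cite{Ga61}, and for the others see Mehta \cite{Me92} and Tracy and Widom \cite{TW93}. We include a proof, which applies the resolvent method of \cite{TW93} to \eqref{rank}.

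\begin{lemma}\label{L2}
We have
\begin{equation}\label{sys}
\phi_+'\phi_-'=\Delta^2,\qquad t\phi_\pm''=\pm2\Delta(\phi_\pm'-t),\qquad t\Sigma'-\Sigma=\Delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
On $L^2(0,1)$ let $\Aop_\pm$ have kernel $zk_\pm$, and let $\XX$ be multiplication by $x$. Put $e_+=\sqrt{2z/\pi}\cos tx$ and $e_-=\sqrt{2z/\pi}\sin tx$, so that $e_\pm'=\mp\XX e_\mp$. Write $f\otimes g$ for the kernel $f(x)g(y)$. By \eqref{rank} and the addition formula for the sine,
\[
\Aop_\pm'=e_\pm\otimes e_\pm,\qquad \XX\Aop_+-\Aop_-\XX=e_-\otimes e_+ .
\]
Let $(\II-\Aop_\pm)^{-1}=\II+\Rop_\pm$, where $\Rop_\pm$ has the continuous symmetric kernel $R_\pm$, and let $q_\pm=(\II+\Rop_\pm)e_\pm$. Multiplying the last two identities on both sides by the appropriate resolvents gives
\begin{equation}\label{res}
\Rop_\pm'=q_\pm\otimes q_\pm,\qquad \XX\Rop_+-\Rop_-\XX=q_-\otimes q_+ .
\end{equation}
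Also
\begin{equation}\label{phi}
\phi_\pm=t\int_0^1e_\pm q_\pm\,dx=R_\pm(1,1).
\end{equation}
The first equality is Jacobi's formula. For the second, note that the determinant of the kernel $zk_\pm$ on $(0,b)$ is $D_\pm(bt)$, and that its logarithmic derivative with respect to the endpoint, at $b=1$, is $-R_\pm(1,1)$.

Put $Q_\pm=q_\pm(1)$. Evaluating \eqref{res} at $(1,1)$ gives $\phi_\pm'=Q_\pm^2$ and $\Delta=Q_+Q_-$, whence the first identity. Next, by \eqref{phi} and \eqref{res}, the latter transposed in the case of the upper sign,
\[
q_\pm'=\frac{\phi_\pm}tq_\pm\mp(\II+\Rop_\pm)\XX e_\mp=\pm\Big(\frac\Delta tq_\pm-\XX q_\mp\Big).
\]
Setting $x=1$ and multiplying by $2tQ_\pm$ gives the second identity. Its two cases add up to $t\Sigma''=2\Delta\Delta'$, and integration from $0$ gives the third.
\end{proof}

Since $t^2D_\pm''/D_\pm=\phi_\pm^2+\phi_\pm-t\phi_\pm'$, the third identity says that
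\[
D_+''D_-+D_+D_-''=2D_+'D_-',\qquad\text{that is,}\qquad D_+''D_-+D_+D_-''=\tfrac12(D_+D_-)''.
\]
With \eqref{key} and \eqref{split}, this proves the case $\beta=2$ of the relation of Forrester and Shen \cite{FS25}. The cases $\beta=1,4$ follow from \eqref{key} alone.

\begin{corollary}\label{C1}
For $\beta=1,2,4$ we have $\displaystyle F_\beta(s;z)=-\frac{s^2}{6\beta}\frac{d^2}{ds^2}E_\beta(s;z)$.
\end{corollary}

\subsection{The transcendents and their corrections}
In the next statement, $s$ is to be smaller than the first positive zero of the determinant concerned. This is no restriction unless $z$ is real and greater than $1$. Indeed the eigenvalues of $\KK_s$ and $\KK_s^\pm$ lie in $[0,1)$, because the sine kernel on the whole line is an orthogonal projection whose range contains no non-zero function of compact support.

\begin{theorem}\label{T2}
{\rm(i)} We have
\[
E_2(s;z)=\exp\int_0^{\pi s}\frac{\sigma(t)}t\,dt,\qquad F_2(s;z)=E_2(s;z)\int_0^{\pi s}\frac{\sigma_1(t)}t\,dt .
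\]
Here, with $m=t\sigma'-\sigma$, the function $\sigma$ satisfies the $\sigma${\rm PV} equation
\begin{equation}\label{PV}
(t\sigma'')^2+4m\big(m+(\sigma')^2\big)=0,
\end{equation}
and $\sigma_1$ satisfies the linear equation
\begin{multline}\label{linV}
2t^2\sigma''\sigma_1''+\big(8tm+12t(\sigma')^2-8\sigma\sigma'\big)\sigma_1'-\big(8m+4(\sigma')^2\big)\sigma_1\\
=\tfrac23t^2\sigma''(2m+t^2\sigma'')-\tfrac43m\big(3\sigma^2+2t\sigma(t-\sigma')-2t^2\sigma'(t+\sigma')\big).
\end{multline}
With $c=z/\pi$, the boundary conditions as $t\to0$ are
\[
\sigma=-ct-c^2t^2+\OO(t^3),\qquad \sigma_1=-\frac{c^2t^4}9-\frac{5c^3t^5}{36}+\OO(t^6).
\]

{\rm(ii)} We have
\begin{align*}
D_\mp(s;z)&=\exp\Big(-\int_0^{(\pi s)^2}\frac{f_0^\pm(w)}w\,dw\Big),\\
F_\mp(s;z)&=-4D_\mp(s;z)\int_0^{(\pi s)^2}\frac{wf_0^\pm(w)+6f_1^\pm(w)}{6w}\,dw .
\end{align*}
Here $f=f_0^\pm$ satisfies the $\sigma{\rm PIII}'$ equation
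\begin{equation}\label{PIII}
(wf'')^2=\tfrac14(f')^2+f'(4f'-1)(wf'-f),
\end{equation}
and $f_1=f_1^\pm$ satisfies the linear equation\footnote{In the arXiv version of \cite[Prop.~5.8]{BFM17}, the term $-12w(f')^2$ appears as $-12wf^2$. This is a misprint, since the coefficient of $f_1'$ comes from linearising \eqref{PIII}.}
\begin{multline}\label{linIII}
2w^2f''f_1''+\big(8ff'+2wf'-12w(f')^2-f-\tfrac12f'\big)f_1'+f'(4f'-1)f_1\\
=\tfrac14f^2-\tfrac13f'\big(3f^2+w^2f''-2w^2(f')^2+wf-\tfrac14wf'-2wff'\big).
\end{multline}
The boundary conditions as $w\to0^+$ are
\[
f_0^+\sim\frac c3w^{3/2},\qquad f_0^-\sim cw^{1/2},\qquad f_1^\pm\sim-\frac c{12}w^{3/2}.
\]

{\rm(iii)} The corrections are given explicitly by
\begin{equation}\label{explicit}
\sigma_1=-\frac t{12}(2\sigma\sigma'+t\sigma''),\qquad f_1=\frac w{12}(4ff'-f'-2f-2wf'').
\end{equation}
\end{theorem}

\begin{proof}
Define $\sigma(2t)=-\Sigma(t)$ and $f_0^\pm(t^2)=\phi_\mp(t)/2$. This gives the stated formulae for $E_2$ and $D_\mp$. By Corollary~\ref{C1} and \eqref{key},
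\[
\frac{F_2}{E_2}=-\frac{\sigma^2-\sigma+t\sigma'}{12}\bigg|_{t=\pi s},\qquad
\frac{F_\mp}{D_\mp}=-\frac{2f^2+f-2wf'}3\bigg|_{w=(\pi s)^2}.
\]
Both expressions vanish at $s=0$. Differentiating them shows that the formulae for $F_2$ and $F_\mp$ hold with $\sigma_1$ and $f_1$ defined by \eqref{explicit}. It remains to check the boundary conditions and the differential equations.

\smallskip
\emph{Boundary conditions.} We have $k_-=\OO(t^3)$, and
\[
k_+=\frac{2t}\pi\Big(1-\frac{t^2x^2}6\Big)\Big(1-\frac{t^2y^2}6\Big)+\OO(t^5).
\]
So at $h=0$ the terms $l\ge2$ of \eqref{series} are $\OO(t^6)$. Computing the term $l=1$ gives, with $t=\pi s$,
\[
D_\pm=1-ct\mp c\Big(t-\frac{2t^3}9+\frac{2t^5}{75}\Big)+\OO(t^6),\qquad E_2=1-ct+\frac{c^2t^4}{36}+\OO(t^6).
\]
By \eqref{key} and Corollary~\ref{C1} it follows that
\[
\frac{F_\pm}{D_\pm}=\mp\frac{2ct^3}9+\OO(t^4),\qquad \frac{F_2}{E_2}=-\frac{c^2t^4}{36}(1+ct)+\OO(t^6).
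\]
All the boundary conditions are obtained by differentiating these power series.

\smallskip
\emph{The nonlinear equations.} The first identity in \eqref{sys} reads $(\Sigma')^2-(\Delta')^2=4\Delta^2$. Hence
\[
(t\Sigma'')^2=4\Delta^2(\Delta')^2=4\Delta^2\big((\Sigma')^2-4\Delta^2\big).
\]
Since $\Delta^2=t\Sigma'-\Sigma$, this is \eqref{PV}.

The system \eqref{sys} is unchanged when $\phi_+$ and $\phi_-$ are exchanged, so for \eqref{PIII} it suffices to take $f(t^2)=\phi_+(t)/2$. Put $u=f'=\phi_+'/4t$, $v=wf''$ and $m=wf'-f$. The second and third identities in \eqref{sys} become
\[
4v+2u=\Delta(4u-1),\qquad 4m=\Delta^2-\Delta-t\phi_-' .
\]
Multiply the latter by $4u$ and use $4tu\phi_-'=\Delta^2$, to obtain
\[
16um=\Delta\big(\Delta(4u-1)-4u\big)=\Delta(4v-2u).
\]
Therefore $(4v+2u)(4v-2u)=16u(4u-1)m$, which is \eqref{PIII}.

\smallskip
\emph{The linear equations.} Both \eqref{PV} and \eqref{PIII} have the form $v^2=\Phi(u,m)$ for a function $g(x)$, where $u=g'$, $m=xg'-g$ and $v=xg''=xu'=m'$. The left sides of \eqref{linV} and \eqref{linIII} are given by the corresponding linearised operator
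\[
\mathcal Dy=2xvy''+By'+Cy,\qquad B=-\Phi_u-x\Phi_m,\quad C=\Phi_m .
\]
Differentiating $v^2=\Phi$, and cancelling $v\not\equiv0$, gives $2xv'=-B$. So whenever $y'=\mu v+G$ we have
\begin{equation}\label{trick}
\mathcal Dy=2vx(\mu'v+G')+BG+Cy .
\end{equation}

For \eqref{linV} we have $B=8mu+8tm+4tu^2$ and $C=-8m-4u^2$. With $y=-12\sigma_1=t(2\sigma u+v)$, differentiation gives
\begin{gather*}
\mu=2\sigma+1,\qquad G=2\sigma u-4m(t+u),\\
t(\mu'v+G')=2t(u^2-2m)-(6m+4t^2)v .
\end{gather*}
Since $B+tC=8mu$, formula \eqref{trick} becomes
\[
\mathcal Dy=-16tmv-8t^2v^2+4m\big(4\sigma u^2-3v^2-(t+u)B\big).
\]
On substituting $v^2=-4m(m+u^2)$ and $\sigma=tu-m$, the last bracket equals
\[
4(3m^2-4tum-2t^2m-t^2u^2)=4\big(3\sigma^2+2t\sigma(t-u)-2t^2u(t+u)\big).
\]
This is \eqref{linV} multiplied by $-12$.

For \eqref{linIII} we have $C=u(4u-1)$ and $B=B_0-wC$, where $B_0=-\frac12u-(8u-1)m$. With $y=12f_1=w(4fu-u-2f-2v)$, differentiation gives
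\begin{gather*}
\mu=4f-3,\qquad G=(4u-3)f-\tfrac32u-8um,\\
w(\mu'v+G')=wu(4u-3)-\big(12m+\tfrac32\big)v .
\end{gather*}
Formula \eqref{trick} becomes
\[
\mathcal Dy=-4wuv-(24m+3)v^2+B_0G+wC\big(f+\tfrac12u+8um\big).
\]
On substituting $v^2=\frac14u^2+Cm$ and $wC=(4u-1)(m+f)$, this equals
\[
-4wuv+(4u-1)f^2+(24u-4)fm+8um^2+u(m+f).
\]
As $wu=m+f$, this is $12$ times the RHS of \eqref{linIII}.
\end{proof}

Substituting Theorem~\ref{T2} in Theorem~\ref{T1} expresses both terms of \eqref{main} through Painlev\'e transcendents, for all three ensembles and every $\xi$. In particular it gives \cite[Props.~5.8, 5.10 and 5.13]{BFM17}, together with the CUE formulae of \cite{FM15} recalled in \cite[\S1]{BFM17}.

\begin{remark}
The boundary conditions determine the solutions of the linear equations uniquely. Indeed, in the variable $t$ (with $w=t^2$) the origin is a regular singular point of $\mathcal D$. The exponents are $\{1,1\}$ for $\sigma$, $\{0,3\}$ for $f_0^+$ and $\{0,1\}$ for $f_0^-$. So a solution of $\mathcal Dy=0$ which is $o(t^3)$ vanishes.
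\end{remark}

\begin{remark}
Equation \eqref{PV} is due to Jimbo, Miwa, M\^ori and Sato \cite{JMMS80}, and \eqref{PIII} is the case $a=\pm1/2$ of the Bessel kernel equation of Tracy and Widom \cite{TW94}. The first formula in \eqref{explicit} is from \cite{FS25}. In view of \eqref{explicit}, the linear equations never have to be solved. The last step of the proof serves only to recover the form in which the result is stated in \cite{BFM17}.
\end{remark}

\end{document}
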